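# A short self-contained proof of the planar Turán bound for cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Walsh and Yu proved that a planar graph on $n\ge k^{\log_2 3}$ vertices with no $k$-cycle has at most $3n-6-n/(4k^{\log_2 3})$ edges. Their proof combines a structure theorem for dense circuit graphs with the long-cycle theorem of Chen and Yu. We replace the structure theorem by a count of ears, which also improves $1/4$ to $1/3$. We then give a short proof of the long-cycle theorem, so that the whole argument uses only textbook facts.

## 1. Introduction

Throughout, $\beta=\log_2 3$, graphs are simple, and $|G|$ and $e(G)$ are the numbers of vertices and edges of $G$. The *planar Turán number* $\mathrm{ex}_{\mathcal P}(n,H)$ is the largest number of edges in an $n$-vertex planar graph with no subgraph isomorphic to $H$. For $k\ge4$, let $\theta_k$ be the cycle $C_k$ with a chord joining two vertices at distance two.

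### Known results

Sharp bounds on $\mathrm{ex}_{\mathcal P}(n,C_k)$ are known for $k\le7$, beginning with the work of Dowden [4]. See [1] for references and for recent progress on $k=8$. For general $k$, Cranston, Lidický, Liu and Shantanam [3] conjectured the upper bound $3n-cn/k^\beta$ for large $n$, with an absolute constant $c>0$. Shi, Walsh and Yu [7] proved this in the form

$$
\mathrm{ex}_{\mathcal P}(n,C_k)\le \mathrm{ex}_{\mathcal P}(n,\theta_k)\le 3n-6-\frac{n}{4k^\beta}\qquad(k\ge4,\ n\ge k^\beta).\tag{1}
$$

A construction of Győri, Varga and Zhu [5] shows that the order $n/k^\beta$ is best possible.

The proof in [7] first reduces to 3-connected graphs. It then finds a large near-triangulation through several pages of analysis of how the non-triangular faces of a minimal counterexample meet the outer cycle. Finally it applies the theorem of Chen and Yu [2]. Li [6] extended the middle step to 2-connected graphs by further case analysis. I know of no other proof of (1).

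### What is new

We give a simpler proof of a slightly stronger statement.

**Theorem 1.** *Let $k,n\ge4$, and let $G$ be an $n$-vertex planar graph with no $\theta_k$. Then either $G$ is a triangulation and $n\le (k-2)^\beta+1$, or*
$$e(G)\le 3n-6-\frac{n}{3(k-2)^\beta}.$$

Since $k^\beta>(k-2)^\beta+1$, this implies (1). The 2023 preprint of [7] states (1) for all $n\ge4$, but some restriction is necessary, as triangulations with $n<k$ show. The range in (1) is the one used in its proof and quoted in [1, 6]. Theorem 1 gives the inequality for every pair $(k,n)$ for which it is true, because its only exceptional graphs have $3n-6$ edges.

Section 2 deduces Theorem 1 from the Chen–Yu theorem by a direct count, with no connectivity reduction and no case analysis. That section alone replaces the proof in [7].

Section 3 gives a new short proof of the Chen–Yu theorem for circuit graphs, which [6] and [7] use as a black box. Section 4, which is not needed for Theorem 1, recovers the sharp structure theorem of [6, 7] in a few lines.

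### Conventions and textbook facts

Plane graphs are drawn on the sphere. A *near-triangulation* is a 2-connected plane graph with a designated outer face, all of whose other faces are triangles. The *neighbours* of a vertex set are the vertices outside it that are adjacent to it. We write $aPb$ for the subpath of a path $P$ between $a$ and $b$.

We use the following standard facts.

- A planar graph on $n\ge4$ vertices is a spanning subgraph of a triangulation. This triangulation is 3-connected and has $3n-6$ edges and $2n-4$ faces.
- A near-triangulation on $p$ vertices has at most $2p-5$ inner faces.
- Every face of a 2-connected plane graph is bounded by a cycle. If four distinct vertices $a,b,c,d$ occur in this order on such a cycle, then every $a$–$c$ path meets every $b$–$d$ path.
- An *ear* of a graph $J$ is a path with distinct ends in $J$ that has no other vertex and no edge in $J$. Adding an ear preserves 2-connectivity, and in a 2-connected plane graph it splits one face into two.
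- If $J$ is a 2-connected subgraph of a 2-connected graph, then every edge not in $J$ lies on an ear of $J$. (Take a cycle through that edge and an edge of $J$, and follow it in both directions until it reaches $J$.)

## 2. Proof of Theorem 1

The main step is the following count.

**Lemma 2.** *Let $G$ be obtained from an $n$-vertex triangulation $T$ by deleting $m\ge1$ edges, where $n\ge4$. If every near-triangulation contained in $G$ has at most $t$ vertices, where $t\ge4$ is real, then $n\le 3m(t-2)$.*

*Proof.* Call a face of $T$ *bad* if it is incident with a deleted edge, and let $b\le 2m$ be the number of bad faces. A bad face has at most two undeleted edges, so at most $m+2b$ edges lie on bad faces.

We build a 2-connected subgraph $J$ of $T$ containing all these edges. Start with the boundary of one bad face. While some edge of a bad face is missing, add an ear through it. We start with two faces and add at most $m+2b-3$ ears, so $J$ has at most $m+2b-1$ faces.

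The $b$ bad faces of $T$ are faces of $J$. Hence $J$ has at most $m+b-1\le 3m-1$ other faces. Each of these is bounded by a cycle and contains no bad face, so the part of $T$ in its closure is a near-triangulation contained in $G$. It therefore contains at most $2t-5$ faces of $T$. Counting the faces of $T$ gives

$$2n-4\le 2m+(3m-1)(2t-5)=6m(t-2)-(m+2t-5)\le 6m(t-2)-4.\qquad\square$$

The next lemma is due to Shi, Walsh and Yu [7, Lemma 3.1]. We include a proof, using the same extremal choice as theirs.

**Lemma 3.** *A near-triangulation with a cycle of length at least $k\ge4$ contains $\theta_k$.*

*Proof.* Among the cycles of length at least $k$, choose $Z$ with the fewest faces inside it. For each edge of $Z$, the triangular face on its inner side has its third vertex on $Z$. Otherwise a detour through that vertex would give a longer cycle with fewer faces inside. As $|Z|\ge4$, it follows that $Z$ has an inner chord.

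Choose an inner chord $ab$ and an $a$–$b$ arc $A$ of $Z$ with $A$ as short as possible. Let $aa'$ be the first edge of $A$, and let $aa'c$ be the face on its inner side. By planarity, $c\in A$. The minimality of $A$ forces first $c=b$ and then $A=aa'b$.

Replacing $A$ by $ab$ gives a cycle of length $|Z|-1$ with fewer faces inside. Thus $|Z|=k$, and $Z+ab$ is a copy of $\theta_k$. $\square$

A *circuit graph* is a 2-connected plane graph with a designated outer cycle, such that every nonempty vertex set disjoint from that cycle has at least three neighbours. Every near-triangulation is a circuit graph: joining a new vertex to its whole outer cycle gives a triangulation, which is 3-connected.

**Theorem 4** (essentially Chen and Yu [2]). *Every circuit graph $N$ has a cycle of length at least $1+(|N|-1)^{1/\beta}$.*

We prove this in Section 3.

*Proof of Theorem 1.* Put $t=(k-2)^\beta+1\ge4$. By Lemma 3, a near-triangulation contained in $G$ has no cycle longer than $k-1$. By Theorem 4, it has at most $t$ vertices.

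If $G$ is a triangulation, this gives $n\le t$. Otherwise, extend $G$ to a triangulation by adding $m=3n-6-e(G)\ge1$ edges. Lemma 2 gives $n\le 3m(t-2)\le 3m(k-2)^\beta$, as required. $\square$

In [7] the Chen–Yu theorem is quoted with the slightly weaker bound $|N|^{1/\beta}$. That form allows $t=k^\beta$ above, and already gives (1) with $3$ in place of $4$.

## 3. A short proof of the long-cycle theorem

Like Chen and Yu, we use induction on paths between two boundary vertices, together with the inequality

$$(a+b)^\beta\ge a^\beta+b^\beta+\min(a,b)^\beta\qquad(a,b\ge0).\tag{2}$$

To check it, assume $a\ge b$. The difference $(a+b)^\beta-a^\beta$ is nondecreasing in $a$, and it equals $2b^\beta$ when $a=b$.

The new ingredient is the induction hypothesis in Lemma 5. We need three definitions to state it.

**Chains.** A *chain from $x$ to $y$* is a graph $H$ in which every vertex lies on an $x$–$y$ path. If $x=y$, it is a single vertex. If $x\ne y$, let $E$ be a new $x$–$y$ path of length at least two, called a *handle*. Then $H$ is a chain if and only if $H\cup E$ is 2-connected. In particular, adding an ear to a chain gives a chain.

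**Strips.** Suppose that $H$ is a chain and $H\cup E$ is a plane graph. The two faces along $E$ are bounded by cycles $P\cup E$ and $Q\cup E$. We call the $x$–$y$ paths $P$ and $Q$ the *sides* of $H$. They may share vertices and edges. We call $H$ a *strip* if every nonempty subset of $V(H)$ that misses both sides has at least three neighbours. A single vertex also counts as a strip.

**Pockets.** A *pocket on $P$* in a strip $H$ is a nonempty connected set $K\subseteq V(H)$ that misses $Q$ and has at most two neighbours. Pockets on $Q$ are defined symmetrically.

A pocket $K$ on $P$ must meet $P$, and it contains neither $x$ nor $y$. So it has exactly two neighbours $u,v$, both on $P$, and it meets $P$ precisely in the interior of $uPv$.

**Lemma 5.** *Let $H$ be a strip from $x$ to $y$, and let $s\ge0$ be real. Suppose that on one of the two sides, every pocket has at most $s^\beta$ vertices. Then $H$ has an $x$–$y$ path whose length $\ell$ satisfies*
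$$(s+\ell)^\beta\ge s^\beta+|H|-1.$$

One can think of $s$ as length already collected elsewhere. We route the path through a largest pocket, and this costs at most one pocket on the opposite side. Inequality (2) pays for that loss.

*Proof.* We use induction on the number of edges. The case $x=y$ is trivial, so assume $x\neq y$.

Let $B$ be a largest pocket on either side, and name the sides so that $B$ is on $P$. Let $u,v$ be its neighbours, with $x,u,v,y$ in this order on $P$. If there are no pockets, let $B=\varnothing$ and let $uv$ be any edge of $P$, in the same order. Whichever side the hypothesis refers to,

$$\text{every pocket on }Q\text{ has at most }\min(s^\beta,|B|)\text{ vertices.}\tag{3}$$

**Step 1. There is a $u$–$v$ path with interior in $B$ whose length $\ell_B$ satisfies $\ell_B^\beta\ge |B|+1$.**

If $B=\varnothing$, take the edge $uv$. Otherwise let $H_B$ have vertex set $B\cup\{u,v\}$ and consist of the edges of $H$ with an end in $B$. An $x$–$y$ path through a vertex of $B$ must enter and leave $B$ via $u$ and $v$. Hence $H_B$ is a chain from $u$ to $v$.

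Use $vPy\cup E\cup xPu$ as its handle, so that one side is $uPv$. A nonempty vertex set of $H_B$ missing this side lies in $B$ and misses $P\cup Q$. It therefore has at least three neighbours in $H$, and these are also its neighbours in $H_B$. Thus $H_B$ is a strip with no pocket on its other side. It contains no edge of $Q$, so induction applies with $s=0$ and gives the path.

**Step 2. The set $V(H)\setminus B$ has a partition $L,R,D$ such that:**

- **$H[L]$ is a chain from $x$ to $u$ containing $xPu$;**
- **$H[R]$ is a chain from $v$ to $y$ containing $vPy$;**
- **$D$ is empty or is a pocket on $Q$ with one neighbour in each of $L$ and $R$.**

Choose disjoint sets $L,R\subseteq V(H)\setminus B$ with the first two properties and with $|L|+|R|$ maximum. Such sets exist, as the vertex sets of $xPu$ and $vPy$ show. Let $D$ consist of the remaining vertices, and let $K$ be the vertex set of a component of $H[D]$.

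The set $K$ has no neighbour in $B$. It has at most one neighbour in $L$, since otherwise an ear through $K$ would enlarge $L$. Likewise it has at most one in $R$. As $K$ misses $P$, it is a pocket on $Q$. So it has exactly one neighbour in each of $L$ and $R$, and $Q$ runs through $K$ between them.

Traverse $Q$ from $x$ to $y$. No vertex $r\in R$ can precede a vertex $l\in L$. Otherwise $x,r,l,y$ would occur in this order on the facial cycle $Q\cup E$, while $H[L]$ and $H[R]$ contain disjoint $x$–$l$ and $r$–$y$ paths. Therefore $K$ contains the vertex of $Q$ just after its last vertex in $L$. So there is at most one component $K$.

**Step 3. $H[L]$ is a strip with side $xPu$, and every pocket on this side has at most $|B|$ vertices. The same holds for $H[R]$ and $vPy$.**

By symmetry we treat only $L$, and we may assume $x\ne u$. Use $uPy\cup E$ as the handle of $H[L]$. One face along this handle is the old face bounded by $P\cup E$, which contains no part of $H$. It gives the side $xPu$. The other face, $F$, contains the old face bounded by $Q\cup E$. Let $Q'$ be the side given by $F$.

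The graph $H-L=H[B\cup D\cup R]$ is connected and contains $y$, an interior vertex of the new handle. So $H-L$ and all edges from it to $L$ lie in the closure of $F$. The path $Q$ also lies in the closure of $F$. Consequently, *a vertex of $L$ that is not on $Q'$ is not on $Q$ and has no neighbour outside $L$.*

Thus a subset of $L$ missing $Q'$ also misses $Q$, and has the same neighbours in $H[L]$ as in $H$. Since $L\cap V(P)=V(xPu)$, this shows that $H[L]$ is a strip. It also shows that each pocket of $H[L]$ on $xPu$ is a pocket of $H$, and so has at most $|B|$ vertices.

**Step 4. Joining the paths.**

By (3) and Step 1, $|D|\le\min(s,\ell_B)^\beta$. So (2) gives
$$(s+\ell_B)^\beta\ge s^\beta+(|B|+1)+|D|.$$

Both $H[L]$ and $H[R]$ have fewer edges than $H$, and $(s+\ell_B)^\beta\ge|B|$. By Step 3 we may apply induction to $H[L]$ with parameter $s+\ell_B$, obtaining an $x$–$u$ path of length $\ell_L$. We then apply it to $H[R]$ with parameter $s+\ell_B+\ell_L$, obtaining a $v$–$y$ path of length $\ell_R$.

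The three paths form an $x$–$y$ path of length $\ell=\ell_L+\ell_B+\ell_R$, and
$$
\begin{aligned}
(s+\ell)^\beta&\ge (s+\ell_B+\ell_L)^\beta+|R|-1\\
&\ge (s+\ell_B)^\beta+|L|+|R|-2\\
&\ge s^\beta+|B|+|D|+|L|+|R|-1\\
&=s^\beta+|H|-1.\qquad\square
\end{aligned}
$$

*Proof of Theorem 4.* Let $xy$ be an edge of the outer cycle of $N$, and let $H$ be obtained by deleting this edge. Use the deleted edge, subdivided once, as a handle. One side $P$ of $H$ is the rest of the outer cycle.

Every nonempty vertex set missing $P$ has at least three neighbours. So $H$ is a strip with no pocket on its other side. Lemma 5 with $s=0$ gives an $x$–$y$ path in $H$ of length at least $(|N|-1)^{1/\beta}$. The edge $xy$ closes it into a cycle. $\square$

This completes the proof of Theorem 1.

## 4. The sharp structure theorem

Counting ears also proves the structure theorem on which the original proof rests. It is due to Shi, Walsh and Yu [7] for circuit graphs and to Li [6] for 2-connected graphs.

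Let $G$ be a 2-connected plane graph with a designated outer face. A *hole* is an inner face $F$ of length $|F|\ge4$. Put $\mu=\sum_F(|F|-3)$, where the sum is over the holes.

**Theorem 6** ([6, 7]). *Let $t\ge4$ be an integer. If $G$ contains no near-triangulation on at least $t$ vertices, then $|G|\le t-1+(3t-7)\mu$.*

*Proof.* Start with the outer cycle, and add at most $\sum_F|F|$ ears to obtain a subgraph $J$ containing the boundary of every hole. Apart from the holes, $J$ has at most $1+\sum_F(|F|-1)\le1+3\mu$ inner faces. The part of $G$ in the closure of each of these is a near-triangulation.

Give each inner face of $J$ the weight $p-2$, where $p$ is the number of vertices of $G$ in its closure. The total weight is initially $|G|-2$. Adding an ear does not decrease it, because the two new faces share at least two vertices.

At the end, a hole $F$ has weight $|F|-2\le2(|F|-3)$, and every other inner face has weight at most $t-3$. Hence $|G|-2\le 2\mu+(1+3\mu)(t-3)$, which rearranges to the claim. $\square$

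## References

1. X. Bai, W. Liu, X. Nie and X. Zhang, *An improved upper bound for the planar Turán number of $C_8$*, arXiv:2607.16103.
2. G. Chen and X. Yu, *Long cycles in 3-connected graphs*, J. Combin. Theory Ser. B 86 (2002), 80–99.
3. D. W. Cranston, B. Lidický, X. Liu and A. Shantanam, *Planar Turán numbers of cycles: a counterexample*, Electron. J. Combin. 29(3) (2022), P3.31.
4. C. Dowden, *Extremal $C_4$-free/$C_5$-free planar graphs*, J. Graph Theory 83 (2016), 213–230.
5. E. Győri, K. Varga and X. Zhu, *A new construction for the planar Turán number of cycles*, arXiv:2304.05584.
6. P. Li, *Dense 2-connected planar graphs and the planar Turán number of $2C_k$*, arXiv:2503.09367.
7. R. Shi, Z. Walsh and X. Yu, *Dense circuit graphs and the planar Turán number of a cycle*, J. Graph Theory 108 (2025), 27–38; arXiv:2310.06631.
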